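\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\link}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\newcommand\KK{\Bbbk}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\LL{\mathbb{L}}
\newcommand\cK{\mathcal{K}}
\newcommand\cV{\mathcal{V}}
\newcommand\cN{\mathcal{N}}
\newcommand\cM{\mathcal{M}}
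\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bc{\mathbf{c}}
\newcommand\be{\mathbf{e}}
\newcommand\bm{\mathbf{m}}
\newcommand\bn{\mathbf{n}}
\newcommand\bu{\mathbf{u}}
\newcommand\bw{\mathbf{w}}
\renewcommand{\setminus}{\smallsetminus}

\title[Cotangent cohomology of monomial rings]{Cotangent Cohomology of Monomial Rings over an Arbitrary Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ilten, Meazzini, and Petracci gave a topological description of the cotangent cohomology modules $T^3$ and $T^4$ for Stanley-Reisner rings of flag complexes in characteristic zero. We extend this to every $T^i$, every monomial ideal, and every commutative base ring: for each weight we construct one pair of finite cell complexes whose cohomology gives the corresponding graded pieces of all $T^i$, $i\geq 2$. For Stanley-Reisner rings we find the optimal bound on the negative entries of the weights of $T^i$. It is $\lfloor i/2\rfloor$ in characteristic zero and exponential in $i$ in positive characteristic. As applications, we show that the integral cotangent cohomology of a Stanley-Reisner ring has torsion at every prime unless the ring is a complete intersection, and that a monomial ring with $T^i=0$ for a single positive $i\notin\{1,2,3,4,6,8\}$ is a complete intersection. In characteristic zero all six exceptions are necessary.
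\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $\KK$ be a non-zero commutative ring and $S$ a commutative $\KK$-algebra, with cotangent complex $\LL_{S/\KK}$. The cotangent cohomology modules
\[
T^i(S)=\Ext^i_S(\LL_{S/\KK},S)
\]
govern the classical ($i\leq 2$) and derived deformation theory of $S$. We study them when $S=R/I$ is the quotient of a polynomial ring $R=\KK[x_v\mid v\in\cV]$ in finitely many variables by a proper monomial ideal. They are then graded by \emph{weights} $\bc\in\ZZ^\cV$. If $I$ is generated by the square-free monomials corresponding to the non-faces of a simplicial complex $\cK$, then $S=S_\cK$ is the Stanley-Reisner ring of $\cK$, and we write $T^i_\bc(\cK)$ for $T^i(S_\cK)_\bc$.

Altmann and Christophersen \cite{AC} expressed $T^1_\bc(\cK)$ and $T^2_\bc(\cK)$ as relative cohomology groups of subsets of the cone over $\cK$. For subsequent work on $T^1$ and $T^2$ of monomial rings, see \cite{Ne,CKNSV,Wa}. Higher degrees were taken up by Ilten, Meazzini, and Petracci \cite{IMP}, who work over a field of characteristic zero. They prove a localization formula and weight bounds for all $i$, and treat all $i$ in two special types of weights. Their main result is a topological description of all of $T^3(\cK)$ and $T^4(\cK)$ when $\cK$ is a flag complex, that is, when $I$ is generated by quadrics. They also observe that subsets of the cone over $\cK$ cannot account for all $T^i$, for reasons of dimension.

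We will see that it is enough to multiply the cone by a space of trees and divide by a finite group. The resulting formula needs no hypothesis on $i$, on the monomial ideal, or on $\KK$.

\subsection{General results}
We begin by defining the spaces.

\begin{notation}\label{notation}
Fix $\bc\in\ZZ^\cV$. Choose integers $\delta_v\geq 1$ such that $x_v^{\delta_v+1}$ divides no minimal generator of $I$. For square-free $I$ we take $\delta_v=1$. Set
\[
\bm_v=\max\{0,\ \delta_v-1-\bc_v\}.
\]
Let $B$ be a set having $\bm_v$ elements of \emph{color} $v$ for each $v\in \cV$, and let $\Sigma$ be its group of color-preserving permutations. For $C\subseteq B$, the vector $\wt(C)\in\ZZ_{\geq0}^\cV$ counts the elements of each color, and $x^C=x^{\wt(C)}$. For $f\subseteq\cV$, let $I_f\subseteq R$ be the ideal generated by the monomials obtained from those of $I$ by setting $x_v=1$ for $v\in f$. For $t\in[0,1]^\cV$, put
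\[
f(t)=\{v\mid t_v>0\},\qquad g(t)=\{v\mid t_v=1\}.
\]
\end{notation}

A family of non-empty subsets of $B$ is \emph{nested} if any two of its members are disjoint or comparable. The nested families are the faces of a simplicial complex $\cN(B)$. For a point $\ell\in|\cN(B)|$, let $\supp\ell$ be the smallest face containing it, and let $U(\ell)\subseteq B$ be the union of the members of $\supp \ell$.

\begin{definition}\label{def:XA}
Let $X_\bc\subseteq[0,1]^\cV\times|\cN(B)|$ consist of those $(t,\ell)$ for which
\begin{enumerate}[(i)]
\item $x^C\in I_{g(t)}$ for every $C\in\supp\ell$; and
\item $x^{(\wt U(\ell)+\bc)_+}\notin I_{f(t)}$, where $(\ )_+$ denotes the positive part.
\end{enumerate}
Let $A_\bc\subseteq X_\bc$ consist of those points for which, in addition,
\begin{enumerate}[(i),start=3]
\item $\wt(C)+\bc$ has a negative entry outside $f(t)$ for every $C\in\supp\ell$.
\end{enumerate}
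\end{definition}

These are $\Sigma$-invariant subcomplexes of a finite polyhedral complex. They depend neither on $i$ nor on $\KK$.

\begin{theorem}[See \S\ref{sec:top}]\label{thm:main}
Let $\KK$ be any non-zero commutative ring, $I\subsetneq R$ any monomial ideal, and $\bc\in\ZZ^\cV$. Then for all $i\geq2$,
\[
T^i(S)_\bc\cong H^{i-1}(X_\bc/\Sigma,\ A_\bc/\Sigma;\ \KK).
\]
For $i=1$ the right hand side is $\Hom_R(I,S)_\bc$.
\end{theorem}

As usual, $T^1(S)$ is the quotient of $\Hom_R(I,S)$ by the restrictions of derivations. To specialize to Stanley-Reisner rings, write $\bc=\ba-\bb$, where $\ba,\bb\in\ZZ_{\geq0}^\cV$ have disjoint supports $a,b$. Then $\bm=\bb$. Let $\overline C\subseteq\cV$ be the set of colors of $C\subseteq B$, and note that $\{t\mid f(t)\in\cK\}$ is the cone over $|\cK|$.

\begin{cor}[See \S\ref{sec:proof}]\label{cor:SR}
Let $\cK$ be any simplicial complex and $i\geq2$. The following hold over any $\KK$.
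\begin{enumerate}
\item If $a\notin\cK$, then $T^i_{\ba-\bb}(\cK)=0$. Otherwise $T^i_{\ba-\bb}(\cK)\cong T^i_{-\bb}(\link(a,\cK))$.
\item $T^i_{-\bb}(\cK)\cong H^{i-1}(X/\Sigma,A/\Sigma;\KK)$, where
\begin{align*}
X&=\{(t,\ell)\mid f(t)\in\cK,\text{ and }g(t)\cup\overline C\notin\cK\text{ for all }C\in\supp\ell\},\\
A&=\{(t,\ell)\in X\mid \overline{B\setminus C}\not\subseteq f(t)\text{ for all }C\in\supp\ell\}.
\end{align*}
\end{enumerate}
\end{cor}

The first part extends the localization formula \cite[Theorem 1.2]{IMP} to arbitrary base rings. We illustrate the second part in the two simplest types of weights.

\begin{example}
For a subcomplex $\cK'\subseteq\cK$, the set of $t$ with $f(t)\in\cK$ and $g(t)\notin\cK'$ is the union of the dual blocks of the faces outside $\cK'$. It is therefore homotopy equivalent to $|\cK|\setminus|\cK'|$.

If $\bb=\be_v$ for a vertex $v$, then $|\cN(B)|$ is a point and $A=\emptyset$. Thus for $i\geq2$,
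\[
T^i_{-\bb}(\cK)\cong H^{i-1}\big(|\cK|\setminus|v*\link(v,\cK)|;\KK\big).
\]
Next let $\bb=\be_v+\be_w$ for distinct non-adjacent vertices $v,w$, and let $\cK\setminus b$ be the complex obtained by deleting them. Now $X$ is contractible. The space $A$ is the double mapping cylinder of $Y_v\leftarrow Y_v\cap Y_w\to Y_w$, where $Y_v$ is defined by $f(t)\in\cK\setminus b$ and $g(t)\notin\link(v,\cK)$. Hence for $i\geq2$,
\[
T^i_{-\bb}(\cK)\cong \widetilde H^{i-2}\big(|\cK\setminus b|\setminus|\link(v,\cK)\cap\link(w,\cK)|;\KK\big).
\]
For flag complexes, both complements retract onto the subcomplex $\cK_b$ of \cite[Theorems 1.4 and 1.6]{IMP}. (The first of those theorems is stated for all $\cK$, but the retraction requires the star of $v$ to be an induced subcomplex.)
\end{example}

\begin{example}
Let $I=(x^2)\subseteq\KK[x]$, $\delta=2$, and $\bc=-3$. Then $B$ has four elements, and (ii) forces $t=0$. The space $X_\bc$ is a cone with apex $B$, and $A_\bc$ consists of three disjoint segments joining complementary two-element subsets. Both orbit spaces are contractible, so $T^i(S)_{-3}=0$, as it must be for a hypersurface of degree two. Homotopy orbits would give the relative cohomology of the symmetric group $\Sigma$ and a Sylow $2$-subgroup, which is non-zero. It is thus essential to take strict quotients.
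\end{example}

\subsection{Results on weights}
By \cite[Theorem 5.1]{IMP}, in characteristic zero $T^i_{\ba-\bb}(\cK)\neq0$ implies that all entries of $\bb$ are at most $i-1$ for $i\geq2$, and at most $i-2$ if $\cK$ is a flag complex and $i\geq 3$. We find the exact bound in every characteristic. For $j\geq1$ and $p$ prime, set
\[
\mu_0(j)=\Big\lfloor\frac{j+1}2\Big\rfloor,\qquad
\mu_p(j)=\max_{r\geq0}\ p^r\Big\lfloor\frac{j+1-(2p-1)r}2\Big\rfloor .
\]
For $i\geq 2$ and $p$ zero or prime, set $\nu_p(i)=\max\{\mu_p(i-1),\ \mu_p(i)-1\}$.

\begin{theorem}[See \S\ref{sec:upper} and \S\ref{sec:sharp}]\label{thm:bound}
Let $\KK$ be a field of characteristic $p\geq0$, and let $i\geq2$. If $T^i_{\ba-\bb}(\cK)\neq0$, then every entry of $\bb$ is at most $\nu_p(i)$. For every $i$ and $p$, this bound is attained by a flag complex.
\end{theorem}

We have $\nu_0(i)=\lfloor i/2\rfloor$, whereas for $p>0$ the function $\nu_p(i)$ grows like $p^{i/(2p-1)}$. For instance,
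\[
\begin{array}{c|ccccccccccc}
i&2&3&4&5&6&7&8&9&10&11&12\\\hline
\nu_0(i)&1&1&2&2&3&3&4&4&5&5&6\\
\nu_2(i)&1&1&2&2&3&4&5&7&8&11&15
\end{array}
\]
In particular, the bounds of \cite{IMP} do not extend to any positive characteristic.

\subsection{Applications}
A monomial ring is a complete intersection exactly when the minimal generators of $I$ are pairwise coprime, and then $T^i=0$ for $i\geq2$. For all other Stanley-Reisner rings, the answer in characteristic $p$ differs from that in characteristic zero, whatever the prime $p$.

\begin{theorem}[See \S\ref{sec:torsion}]\label{thm:torsion}
Suppose that $S_\cK$ is not a complete intersection, and let $p$ be a prime. For infinitely many $i$, some graded piece of $T^i(\cK)$ is non-zero over $\FF_p$ and zero over $\QQ$. In particular, over $\ZZ$ infinitely many of the modules $T^i(\cK)$ have $p$-torsion.
\end{theorem}

The applications in \cite{IMP} concern complexes with vanishing $T^3$ or $T^4$. We determine all degrees in which such vanishing can occur for a ring that is not a complete intersection.

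\begin{theorem}[See \S\ref{sec:ci}]\label{thm:ci}
Let $\KK$ be a field, and let $i$ be a positive integer with
\[
i\notin\{1,2,3,4,6,8\}.
\]
A monomial ring $S$ satisfies $T^i(S)=0$ if and only if it is a complete intersection. In characteristic zero this fails for each of the six excluded values, already for flag complexes.
\end{theorem}

The theorems of Avramov \cite{Av99} and Briggs and Iyengar \cite{BI} characterize complete intersections by the vanishing of cotangent (co)homology with \emph{all} coefficients. Theorem \ref{thm:ci} only involves coefficients in $S$, and has no analogue for general rings: any given $T^i$, $i\geq1$, vanishes for the Pl\"ucker algebra of a suitably large Grassmannian in characteristic zero \cite{CI}. We do not classify the monomial rings with $T^6=0$ or $T^8=0$.

\subsection{Method}
The computations in \cite{IMP} use the arborescent Koszul-Tate resolutions of Hancharuk, Laurent-Gengoux, and Strobl \cite{HLS}. Outside characteristic zero, simplicial resolutions are needed instead. In \S\ref{sec:forest} we construct one whose variables are trees with edge lengths, in the manner of Boardman and Vogt \cite{BV}. It has infinitely many variables in each positive degree. In \S\ref{sec:top} we combine it with a \v Cech-like resolution of the graded dual of $S$, which leaves only finitely many trees in each weight.

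The relation between cotangent homology and strict quotients of partition complexes is due to Arone and Brantner \cite{AB}, who treat trivial square-zero extensions with coefficients in the ground field. Theorem \ref{thm:main} does not use their results. Their computation is, however, the main outside input for the weight bounds of \S\ref{sec:weights}. In \S\ref{sec:ci} we use the homotopy Lie algebra, together with a classification theorem of Terai and Yoshida \cite{TY}.

\subsection*{Notation and conventions}
For $f\subseteq\cV$ we write $\be_f=\sum_{v\in f}\be_v$, $x_f=x^{\be_f}$, and $\KK[f]=\KK[x_v\mid v\in f]$. The \emph{$v$-weight} of a homogeneous element is the $v$th entry of its weight. For a complex $M$ of $S$-modules, $T^j(S,M)=\Ext^j_S(\LL_{S/\KK},M)$. We identify a simplicial module with its normalized chain complex.

\section{Forest resolutions}\label{sec:forest}
\subsection{Simplicial resolutions and cotangent cohomology}
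A \emph{free simplicial resolution} of $S$ over $R$ is a weak equivalence $P\to S$ of simplicial $R$-algebras in which each $P_n$ is a polynomial ring over $R$ and degeneracies send variables to variables. Then $\LL_{S/R}=\Omega_{P/R}\otimes_PS$, see \cite{Q70}. Since $R$ is smooth over $\KK$, we have
\begin{equation}\label{eq:relative}
\Ext^1_S(\LL_{S/R},S)=\Hom_R(I,S),\qquad \Ext^i_S(\LL_{S/R},S)=T^i(S)\quad(i\geq2).
\end{equation}
Our cotangent complexes arise by base change from the case $\KK=\ZZ$, so they have graded models with free terms of finite rank. The groups in \eqref{eq:relative} are therefore the direct sums of their graded pieces. The piece of weight $\bc$ is computed by the homomorphisms of weight $\bc$ on any graded free model.

\subsection{Construction}
Let $\Delta^1_n$ be the set of monotone maps $[n]\to[1]$, and denote the two constant maps by $0$ and $1$. In this section, $B$ is an arbitrary finite set colored by $\cV$. For a function $\ell$ from the non-empty subsets of $B$ to $\Delta^1_n$, put $\supp\ell=\{C\mid\ell(C)\neq0\}$.

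\begin{definition}
Let $F_I(B)$ be the simplicial set whose $n$-simplices are those $\ell$ for which $\supp\ell$ is nested and $x^C\in I$ for all $C\in\supp\ell$. Simplicial operators act on the values of $\ell$. Let $F'_I(B)$ be the simplicial subset of those $\ell$ that take the value $1$.

An \emph{$n$-forest} is an isomorphism class of pairs $(B,\ell)$ with $\ell\in F_I(B)_n\setminus F_I'(B)_n$. Its weight is $\wt(B)$. It is a \emph{tree} if $B\in\supp\ell$.
\end{definition}

One should picture $C\in\supp\ell$ as an edge of length $\ell(C)$ carrying the elements of $C$ above it. The realization of $F_I(B)$ is given by the same conditions on functions $\ell$ with values in $[0,1]$.

Let $P(I)_n$ be the free $\KK$-module on the $n$-forests. Simplicial operators act as above, the result being replaced by zero if it takes the value $1$. Disjoint union of forests makes $P(I)$ a graded simplicial commutative ring. It is an $R$-algebra, because the forests with $\ell=0$ are the monomials of $R$.

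\begin{proposition}\label{prop:resolution}
$P(I)$ is a free simplicial resolution of $S$ over $R$.
\end{proposition}
\begin{proof}
The maximal members of $\supp\ell$ are pairwise disjoint. Hence every forest is uniquely the product of a monomial of $R$ and of trees, and $P(I)_n$ is the polynomial ring over $R$ on the $n$-trees. Degeneracies preserve non-constant simplices of $\Delta^1$, so they send trees to trees.

The part of $P(I)$ of weight $\wt(B)$ is the chain complex of the pair
\[
\big(F_I(B)/\Sigma,\ F'_I(B)/\Sigma\big),
\]
where $\Sigma$ is the automorphism group of $B$. If $x^B\notin I$, then $F_I(B)$ is a point and $F_I'(B)$ is empty. If $x^B\in I$, then the value $\ell(B)$ may be chosen freely. Thus
\[
F_I(B)=\Delta^1\times G,\qquad F_I'(B)=(\{1\}\times G)\cup(\Delta^1\times G')
\]
for a pair $G'\subseteq G$, with $\Sigma$ acting trivially on $\Delta^1$. Both orbit spaces deformation retract onto $\{1\}\times G/\Sigma$, so the relative homology vanishes. It follows that the ring map $P(I)\to S$ killing all forests with $x^B\in I$ is a weak equivalence.
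\end{proof}

\subsection{The cotangent complex}\label{sec:E}
Set $E(I)=\Omega_{P(I)/R}\otimes_{P(I)}S$. In degree $n$ this is the free $S$-module on the symbols $dy$, where $y$ is an $n$-tree. Every tree maps to zero in $S$, so the Leibniz rule gives the following description of the faces. If a face of $y$ is the product $x^\bu y'$ of a monomial and a single tree, then the corresponding face of $dy$ is $x^\bu dy'$. In all other cases it is zero.

An inclusion $I\subseteq I'$ of proper monomial ideals gives an inclusion $P(I)\subseteq P(I')$, and hence a map $E(I)\to E(I')$. These maps are strictly functorial.

\section{Topological interpretation}\label{sec:top}
We return to Notation \ref{notation} and put $\bn=\bm+\bc$. Thus $\bn_v\geq\delta_v-1\geq0$ for all $v$.

\subsection{A cubical resolution}
For $f\subseteq\cV$, let $M_f$ be the graded $\KK$-dual of $S[x_f^{-1}]$. It has one basis element $x^\bw$ for each $\bw\in\ZZ^\cV$ satisfying
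\[
\bw_v\leq0\ \text{ for all }v\notin f,\qquad x^{(-\bw)_+}\notin I_f .
\]
Monomials act by adding exponents, the result being zero when the first condition fails. For $g\subseteq f$, let $M_{g,f}\subseteq M_f$ be the submodule spanned by those $x^\bw$ with $\bw_v\geq-\bn_v$ for all $v\notin g$. The ideal $I_f$ annihilates $M_{g,f}$, and $x_g$ acts invertibly on it.

The pairs $g\subseteq f$ index the faces $\square_{g,f}$ of the cube $[0,1]^\cV$, the interior of $\square_{g,f}$ being given by $g(t)=g$ and $f(t)=f$. The facets of $\square_{g,f}$ are $\square_{g\cup v,f}$ and $\square_{g,f\setminus v}$ for $v\in f\setminus g$. Correspondingly, we have the inclusion $M_{g,f}\to M_{g\cup v,f}$ and the map $M_{g,f}\to M_{g,f\setminus v}$ dual to localization. The latter sends $x^\bw$ to $x^\bw$ if $\bw_v\leq0$, and to zero otherwise. With the signs of the cellular boundary, these maps define a complex
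\[
\cM_k=\bigoplus_{\#(f\setminus g)=k}M_{g,f},
\]
and the maps $M_{f,f}\subseteq M_f\to M_\emptyset$ define an augmentation.

\begin{lemma}\label{lem:cube}
The augmentation $\cM\to M_\emptyset$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Fix a weight $\bw$, and set $g_0=\{v\mid\bw_v<-\bn_v\}$ and $f_0=\{v\mid\bw_v>0\}$. The weight $\bw$ part of $\cM$ has as a basis the faces $\square_{g,f}$ with
\[
g\supseteq g_0,\qquad f\supseteq f_0,\qquad x^{(-\bw)_+}\notin I_f.
\]
Suppose that $v\in f_0$. Then $v\notin g_0$, and the conditions do not depend on whether $v\in g$. The complex thus has the chain complex of $([0,1],\{0\})$ as a tensor factor and is acyclic. The module $M_\emptyset$ also vanishes in this weight.

Suppose that $f_0=\emptyset$. The faces above then form a subcomplex of the cube. It is star-shaped with respect to the vertex $\be_{g_0}$ if $x^{-\bw}\notin I_{g_0}$, and is empty otherwise. As $-\bw_v\geq\delta_v$ for $v\in g_0$, we have $x^{-\bw}\notin I_{g_0}$ if and only if $x^{-\bw}\notin I$. This is the condition for $x^\bw$ to belong to the basis of $M_\emptyset$.
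\end{proof}

\subsection{Reduction to finitely many trees}
From now on we omit the faces with $I_f=R$, since $M_f=0$ for these. For each remaining face there are maps
\begin{equation}\label{eq:zigzag}
E(I)\otimes_RM_{g,f}\longrightarrow E(I_g)\otimes_RM_{g,f}\longleftarrow E(I_g)\otimes_RM_{\emptyset,f},
\end{equation}
and they commute with passage to facets.

\begin{lemma}\label{lem:zigzag}
Both maps in \eqref{eq:zigzag} are quasi-isomorphisms in weight $-\bc$.
\end{lemma}
\begin{proof}
After inverting $x_g$, the inclusion $P(I)\subseteq P(I_g)$ becomes a map between free simplicial resolutions of the same algebra. So $E(I)\to E(I_g)$ becomes a homotopy equivalence. As $x_g$ acts invertibly on $M_{g,f}$, the first map is a quasi-isomorphism.

The generators of $I_g$ do not involve the variables indexed by $g$. By flat base change, $E(I_g)$ is graded homotopy equivalent to a complex of free $R/I_g$-modules whose generators have weights $\bu$ with $\bu_v=0$ for $v\in g$. For such $\bu$ and $v$, the $v$th entry of $-\bc-\bu$ is $-\bc_v\geq-\bn_v$. Hence $M_{\emptyset,f}$ and $M_{g,f}$ agree in weight $-\bc-\bu$, which proves the claim for the second map.
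\end{proof}

Call $C\subseteq B$ \emph{$f$-heavy} if $\wt(C)+\bc$ has no negative entry outside $f$. Define simplicial sets $Z'_{g,f}\subseteq Z_{g,f}\subseteq F_{I_g}(B)$ by
\begin{align*}
Z_{g,f}&=\{\ell\mid x^{(\wt U(\ell)+\bc)_+}\notin I_f\},\\
Z'_{g,f}&=\{\ell\in Z_{g,f}\mid \ell\text{ takes the value }1,\text{ or no }C\in\supp\ell\text{ is $f$-heavy}\},
\end{align*}
where $U(\ell)$ is again the union of the members of $\supp\ell$. Both sets can only increase when we pass from $\square_{g,f}$ to a facet.

\begin{lemma}\label{lem:chains}
The weight $-\bc$ part of $E(I_g)\otimes_RM_{\emptyset,f}$ is isomorphic to the chain complex of $(Z_{g,f}/\Sigma,Z'_{g,f}/\Sigma)$, compatibly with passage to facets.
\end{lemma}
\begin{proof}
The former has the basis $dy\otimes x^{-\bc-\bu}$, where $y$ is a tree for $I_g$ whose weight $\bu$ satisfies
\[
\text{(a) }\bu\leq\bm,\qquad\text{(b) }(\bu+\bc)_v\geq0\text{ for }v\notin f,\qquad\text{(c) }x^{(\bu+\bc)_+}\notin I_f.
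\]
Send this element to the forest $x^{\bm-\bu}y$, which is a simplex of $Z_{g,f}/\Sigma$ outside $Z'_{g,f}/\Sigma$.

Conversely, let $\ell\in Z_{g,f}\setminus Z_{g,f}'$. Some maximal member $C$ of $\supp\ell$ is $f$-heavy. Suppose that $C'$ is another maximal member. It is disjoint from $C$, so $\wt U(\ell)+\bc\geq\wt(C')$ outside $f$. Since $x^{C'}\in I_g\subseteq I_f$, this contradicts $\ell\in Z_{g,f}$. Hence $\ell$ is the product of a monomial and a single tree satisfying (a)--(c), and our map is a bijection of bases.

By \S\ref{sec:E}, a face of $dy\otimes x^{-\bc-\bu}$ is non-zero exactly when the corresponding face of $y$ is $x^{\bu-\bu'}y'$ for a tree $y'$ whose weight $\bu'$ satisfies (b). It then equals $dy'\otimes x^{-\bc-\bu'}$. By the previous paragraph, this is also the rule for relative chains. Finally, passage to $\square_{g\cup v,f}$ is an inclusion of bases on both sides, and passage to $\square_{g,f\setminus v}$ kills precisely the basis elements with $(\bu+\bc)_v<0$ on both sides.
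\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:SR}}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
Z=\bigcup_{g\subseteq f}\square_{g,f}\times|Z_{g,f}|,\qquad Z'=\bigcup_{g\subseteq f}\square_{g,f}\times|Z'_{g,f}|.
\]
The complex $E(I)$ is bounded below and free over $S$. By Lemma \ref{lem:cube}, $E(I)\otimes_SM_\emptyset$ is therefore quasi-isomorphic to $E(I)\otimes_S\cM$. By Lemmas \ref{lem:zigzag} and \ref{lem:chains}, the weight $-\bc$ part of the latter is quasi-isomorphic to the cellular chain complex of $(Z/\Sigma,Z'/\Sigma)$. All complexes involved are bounded below and free over $\KK$, so we may dualize. The $\KK$-dual of $(E(I)\otimes_SM_\emptyset)_{-\bc}$ is $\Hom_S(E(I),S)_\bc$, and we obtain
\[
\Ext^i_S(\LL_{S/R},S)_\bc\cong H^i(Z/\Sigma,Z'/\Sigma;\KK).
\]

Write $Z'=Z^1\cup Z''$, where $Z^1\subseteq Z$ is the locus on which $\ell$ takes the value $1$, and $Z''\subseteq Z$ is the locus on which no member of $\supp\ell$ is $f(t)$-heavy. Scaling $\ell$ to zero equivariantly retracts both $Z$ and $Z''$ onto the locus $\ell=0$. The exact sequence of the triple and excision give
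\[
H^i(Z/\Sigma,Z'/\Sigma)\cong H^{i-1}(Z'/\Sigma,Z''/\Sigma)\cong H^{i-1}(Z^1/\Sigma,(Z^1\cap Z'')/\Sigma).
\]
Rescaling $\ell$ so that its values sum to one identifies $(Z^1,Z^1\cap Z'')$ with $(X_\bc,A_\bc)$. We conclude by \eqref{eq:relative}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SR}]
A monomial with support $s$ lies in $I_f$ if and only if $s\cup f\notin\cK$. Thus the conditions of Definition \ref{def:XA} become
\[
g(t)\cup\overline C\notin\cK,\qquad a\cup f(t)\in\cK,\qquad \overline{B\setminus C}\not\subseteq f(t).
\]
For $\ba=0$ this gives the second claim. If $a\notin\cK$, then $X_\bc$ is empty. If $a\in\cK$, then moving the coordinates $t_v$, $v\in a$, linearly to $1$ preserves all three conditions. This equivariantly retracts $(X_\bc,A_\bc)$ onto the pair belonging to $\link(a,\cK)$ and $-\bb$.
\end{proof}

\section{Weight bounds}\label{sec:weights}
In this section $\KK$ is a field of characteristic $p\geq0$ and $S=S_\cK$. When $p=0$, an exponent $r$ of $p$ is only allowed to be $0$, and $p^0=1$. We may discard the elements of $\cV$ that are not vertices of $\cK$. Put $D_j=H_j(\LL_{S/\KK}\otimes_S\KK)$. Then $\LL_{S/\KK}$ has a minimal graded free model with terms $S\otimes D_j$, and $D_j=H_j(E(I)\otimes_S\KK)$ for $j\geq1$.

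\subsection{Reduction to square-zero extensions}
Fix a vertex $v$, and use a superscript $(m)$ for the part of $v$-weight $m$. The subring $S'=S^{(0)}$ is the Stanley-Reisner ring of the deletion $\cK\setminus v$. Let $J\subseteq S'$ be the annihilator of $x_v$, with weights shifted by $\be_v$, and set
\[
W=\bigoplus_{d\geq1}W_d,\qquad W_d=\Tor^{S'}_{d-1}(J,\KK).
\]
The space $W_1$ has a basis indexed by the minimal non-faces containing $v$. Let $\KK\oplus W$ denote the trivial square-zero extension of $\KK$ by a simplicial vector space with homotopy $W$.

\begin{lemma}\label{lem:squarezero}
The part of $D_*$ of positive $v$-weight is isomorphic to the cotangent homology of $\KK\oplus W$ with coefficients in $\KK$, compatibly with weights.
\end{lemma}
\begin{proof}
Write $P=P(I)$ and $\overline P=P/x_vP$. Multiplication $x_v\colon S^{(m-1)}\to S^{(m)}$ is bijective for $m\geq2$, and surjective with kernel $J$ for $m=1$. From the exact sequences
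\[
0\to P^{(m-1)}\xrightarrow{x_v}P^{(m)}\to\overline P{}^{(m)}\to0
\]
we see that $\overline P{}^{(m)}$ is acyclic for $m\geq2$, while the homology of $\overline P{}^{(1)}$ is $J$ in degree one.

Now $P^{(0)}$ resolves $S'$, and each $\overline P{}^{(m)}$ is degreewise free over $P^{(0)}$. Set $Q=\overline P\otimes_{P^{(0)}}\KK$. By the K\"unneth spectral sequence \cite[II.6]{Q67}, $Q^{(m)}$ is acyclic for $m\geq2$ and $Q^{(1)}$ has homotopy $W$. So the quotient map $Q\to\KK\oplus Q^{(1)}$ is a weak equivalence. The algebra $Q$ is free on the trees of positive $v$-weight. Its indecomposables, which compute its cotangent homology, thus form the part of $E(I)\otimes_S\KK$ of positive $v$-weight.
\end{proof}

We need the following part of the computation in the last section of \cite{AB}. For $p=2$ it goes back to Goerss \cite{Go}.

\begin{theorem}[Arone--Brantner]\label{thm:AB}
Consider the trivial square-zero extension of $\QQ$ or $\FF_p$ by generators of simplicial degrees $d_1,\ldots,d_k\geq1$. For a Lyndon word $w$ using the $s$th generator $n_s$ times, put $|w|=\sum_s(d_s+1)n_s-1$. The cotangent homology with coefficients in the ground field has a basis indexed by certain sequences $(i_1,\ldots,i_r,e,w)$, with $w$ a Lyndon word, $e\in\{0,1\}$, and all $i_s\geq2p-2$. (Over $\QQ$ we have $r=0$.) Such a basis element has degree
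\[
i_1+\cdots+i_r+r+(1+e)|w|+e
\]
and multiweight $p^r(1+e)(n_1,\ldots,n_k)$. The sequence $(2p-2,\ldots,2p-2,0,w)$ occurs whenever $r=0$ or $|w|\geq2$.
\end{theorem}

This applies to $\KK\oplus W$ after extending scalars, as each weight involves only finitely many elements of a homogeneous basis of $W$.

\begin{cor}\label{cor:D}
Fix a homogeneous basis of $W$.
\begin{enumerate}
\item\label{D1} Suppose that $D_j$ is non-zero in a weight $\bu$ with $\bu_v\geq1$. Then $\bu$ is a sum of weights of $W$, and there is an $r$ such that $p^r$ divides $\bu$ and
\[
j\geq 2\bu_v/p^r-1+(2p-1)r.
\]
In particular, $\bu_v\leq\mu_p(j)$.
\item\label{D2} Take $q\geq1$ distinct basis elements, of degrees $d_1,\ldots,d_q$ and total weight $\bu$. If $r=0$ or $q\geq2$, then $D_j$ is non-zero in weight $p^r\bu$ for
\[
j=\textstyle\sum_s(d_s+1)-1+(2p-1)r.
\]
\end{enumerate}
\end{cor}
\begin{proof}
Every basis element of $W$ has $v$-weight one and degree at least one. So if $q=(1+e)\sum n_s$, then $\bu_v=p^rq$ and $(1+e)|w|+e\geq2q-1$. This gives the first claim. For the second, use a Lyndon word containing each of the $q$ letters once.
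\end{proof}

\subsection{The upper bound}\label{sec:upper}
We prove the first claim of Theorem \ref{thm:bound}. Let $m>\nu_p(i)$, so that $m>\mu_p(i-1)$ and $m\geq\mu_p(i)$. Consider the part of $v$-weight $-m$ of the complex $\Hom_\KK(D_\bullet,S)$ computing $T^\bullet(S)$. By Corollary \ref{cor:D}\eqref{D1}, it vanishes in degree $i-1$ and equals $\Hom_\KK(D_i^{(m)},S')$ in degree $i$. Hence $T^i(S)^{(-m)}$ is a submodule of a free $S'$-module.

Any non-zero element of a free $S'$-module survives inverting $x_h$ for some maximal face $h$ of $\cK\setminus v$. But $\link(h,\cK)$ has no vertex except possibly $v$, so $S[x_h^{-1}]$ is smooth and $T^i(S)[x_h^{-1}]=0$. We conclude that $T^i(S)^{(-m)}=0$.\qed

\subsection{Sharpness}\label{sec:sharp}
\begin{lemma}\label{lem:smooth}
Suppose that a connected component of $\cK$ is the full simplex on $h$, and that $\bb_w=0$ for some $w\in h$. Then $T^j(S,\KK[h])_{-\bb}=0$ for $j\geq1$.
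\end{lemma}
\begin{proof}
All weights of $D_\bullet$ are non-negative. The complex $\Hom_\KK(D_\bullet,\KK[h])_{-\bb}$ is therefore unchanged if we replace $\KK[h]$ by $\KK[h][x_w^{-1}]$. The claim follows since $S[x_w^{-1}]$ is smooth.
\end{proof}

We now prove the second claim of Theorem \ref{thm:bound}. Let $\cK_1$ be the disjoint union of a vertex $v$ and the simplex on a sufficiently large set $h$. Let $\cK_2$ be the disjoint union of an edge $\{v,v'\}$ and the same simplex. Both are flag complexes. For $\cK_1$, the ideal $J$ is the maximal homogeneous ideal of $\KK[h]$. So $W$ has one basis element of degree $\#\sigma$ and weight $\be_v+\be_\sigma$ for each non-empty $\sigma\subseteq h$.

Given $j\geq1$, take the least $r$ attaining the maximum in the definition of $\mu_p(j)$, and write
\[
\mu_p(j)=qp^r,\qquad j=2q-1+(2p-1)r+\varepsilon,\qquad\varepsilon\in\{0,1\}.
\]
Then $r=0$ or $q\geq2$: if $q=1$ and $r\geq1$, the term indexed by $r-1$ is at least $p^{r-1}\cdot p$. Apply Corollary \ref{cor:D}\eqref{D2} to $q-1$ basis elements of degree one and one of degree $1+\varepsilon$, all avoiding some vertex of $h$. We obtain a weight $\bu(j)$ in which $D_j\neq0$. It has $v$-weight $\mu_p(j)$ and a zero entry on $h$. If $\varepsilon=0$, then its entries on $h$ sum to $\mu_p(j)$.

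\subsubsection*{The value $\mu_p(i-1)$}
Let $S=S_{\cK_2}$ and $\bb=\bu(i-1)$. The trees of $v'$-weight zero are the same for $\cK_1$ and $\cK_2$, so $T^{i-1}(S,\KK)_{-\bb}\neq0$. Lemma \ref{lem:smooth} applies to both components of $\cK_2$. The exact sequence
\[
0\to S\to\KK[x_v,x_{v'}]\oplus\KK[h]\to\KK\to0
\]
thus gives $T^i_{-\bb}(\cK_2)\cong T^{i-1}(S,\KK)_{-\bb}\neq0$.

\subsubsection*{The value $\mu_p(i)-1$}
We may assume that $\mu_p(i)>\mu_p(i-1)$, so that $\varepsilon=0$ for $j=i$. Let $S=S_{\cK_1}$, $\bu=\bu(i)$, and $\bb=\bu-\be_v$. Lemma \ref{lem:smooth} and the sequence $0\to x_v\KK[x_v]\to S\to\KK[h]\to0$ give
\[
T^i_{-\bb}(\cK_1)\cong T^i(S,x_v\KK[x_v])_{-\bb}.
\]
The cochains on the right are linear forms on the parts of $D_\bullet$ of weights $\bu+s\be_v$, $s\geq0$. In a sum of weights of $W$, the $v$-weight is at most the sum of the entries on $h$. Hence only $s=0$ contributes, and the right hand side is $T^i(S,\KK)_{-\bu}\neq0$.\qed

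\subsection{Torsion}\label{sec:torsion}
\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Let $\KK=\FF_p$ and $n=\#\cV$. Some vertex $v$ lies in two minimal non-faces, so $\dim W_1\geq2$. By Corollary \ref{cor:D}\eqref{D2}, there is a weight $\bu$ with $\bu_v=2$ such that, for every $r$,
\[
T^j(S,\KK)_{-p^r\bu}\neq0\qquad\text{for }j=3+(2p-1)r.
\]
Take $r\geq1$ so large that $4p^r-1>j+n+1$. For non-empty $\sigma\subseteq\cV$, the weight $p^r\bu+\be_\sigma$ is not divisible by $p$. By Corollary \ref{cor:D}\eqref{D1}, it does not occur in $D_k$ for $k\leq j+n+1$.

Let $K$ be the Koszul complex over $S$ on all the variables. We have $H_0(K)=\KK$. For $1\leq s\leq n$, the module $H_s(K)=\Tor^R_s(S,\KK)$ is a sum of copies of $\KK$ in weights $\be_\sigma\neq0$, as one sees from the Taylor resolution. Hence $T^{j+1+s}(S,H_s(K))_{-p^r\bu}=0$. Filtering $K$ by its truncations, we see that
\[
T^j(S,K)_{-p^r\bu}\to T^j(S,\KK)_{-p^r\bu}
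\]
is surjective, so its source is non-zero. Filtering $K$ instead by its terms, we find $\sigma\subseteq\cV$ such that $T^i_{-\bb}(\cK)\neq0$ for $i=j+\#\sigma$ and $\bb=p^r\bu+\be_\sigma$.

Over $\QQ$ this graded piece vanishes by Theorem \ref{thm:bound}, because $\bb_v\geq2p^r>i/2$. As $r$ is arbitrarily large, the first claim follows. The second follows from Theorem \ref{thm:main} and the universal coefficient theorem.
\end{proof}

\section{Vanishing and complete intersections}\label{sec:ci}
Until \S\ref{sec:ciproof} we take $\KK=\QQ$.

\subsection{The homotopy Lie algebra}
We recall some standard facts, see \cite[\S7.2 and \S10]{Av98} and \cite{Be}. The minimal Koszul-Tate resolution of $S=S_\cK$ is the free graded-commutative algebra on $D_\bullet$. The quadratic part of its differential is dual to the bracket of a graded Lie superalgebra $L=L(S)$, with $L^j=D_{j-1}^*$. Let $\xi_v\in L^1$ be dual to $x_v$.
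\begin{enumerate}[(L1)]
\item A graded ring map $S_0\to S$ induces a Lie map $L(S)\to L(S_0)$, which in degree one is dual to the map on linear forms.
\item For a graded module $M$, the groups $T^j(S,M)$ are computed by a complex with $L^{j+1}\otimes M$ in degree $j$. Up to sign, its differential is $\sum_v\ad(\xi_v)\otimes x_v$ plus terms of higher order in the variables.
\item If $\cK$ is a flag complex, then $S$ is Koszul \cite{Fr}. In this case there are no terms of higher order, and $L$ is generated by the odd elements $\xi_v$ subject to the relations $[\xi_v,\xi_w]=0$ for $\{v,w\}\in\cK$, including $v=w$.
\end{enumerate}
We write $C(\ )$ for centralizers in $L$. We will repeatedly use that the free Lie superalgebra functor commutes with homology over $\QQ$.

\subsection{A point and an edge}
Let $S_0=\QQ[x,y,z]/(xy,xz)$. Denote the generators of $L_0=L(S_0)$ dual to $x,y,z$ by $\xi,\eta,\zeta$. The ring $S_0$ is Golod, with higher Koszul homology in the weights of $xy$, $xz$, and $xyz$. Consequently $L_0^{\geq2}$ is free (see \cite[\S10]{Av98}), on the generators
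\[
\alpha=[\eta,\xi],\qquad\beta=[\zeta,\xi],\qquad\gamma=[\zeta,\alpha].
\]
The Jacobi identity gives the following action of $L_0^1$:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
&\alpha&\beta&\gamma\\\hline
\ad\xi&0&0&[\beta,\alpha]\\
\ad\eta&0&-\gamma&0\\
\ad\zeta&\gamma&0&0
\end{array}
\end{equation}
By Lazard elimination, the elements $\beta_j=\ad(\alpha)^j\beta$ and $\gamma_j=\ad(\alpha)^j\gamma$, $j\geq0$, freely generate a subalgebra containing $L_0^{\geq3}$. On it we have
\begin{equation}\label{eq:xi}
[\xi,\beta_j]=0,\qquad[\xi,\gamma_j]=-\beta_{j+1}.
\end{equation}

\begin{lemma}\label{lem:omega}
For $i=5$, $i=7$, and all $i\geq9$, there exists $\omega\in L_0^i$ with $[\eta,\omega]=0$ and $\omega\notin C(\xi)+C(\zeta)$.
\end{lemma}
\begin{proof}
For $m\geq2$, let $G_{m,s}\subseteq L_0^{2m+s}$ be the part of multidegree $(m,m,s)$ in $\xi,\eta,\zeta$. It lies in the free subalgebra on $\alpha$ and $\gamma$. By \eqref{eq:table}, this subalgebra commutes with $\eta$ and is acyclic for the differential $\ad\zeta$.

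We have $G_{m,0}=0$ and $G_{m,1}=\QQ\gamma_{m-1}$. The space $G_{m,2}$ has the basis $[\gamma_j,\gamma_l]$ with $j\leq l$ and $j+l=m-2$, so its dimension is $\lfloor m/2\rfloor$. By acyclicity, the kernel of $\ad\zeta$ is zero on $G_{m,1}$ and one-dimensional on $G_{m,2}$. By \eqref{eq:xi}, $\ad\xi$ is injective on both spaces. As centralizers are multigraded, we may choose $\omega$ in $G_{m,1}$ for $m\geq2$, and in $G_{m,2}$ for $m\geq4$.
\end{proof}

\begin{proposition}\label{prop:exceptions}
We have $T^i(S_0)=0$ for $i\in\{2,3,4,6,8\}$.
\end{proposition}
\begin{proof}
We first show that for $i\geq2$,
\begin{equation}\label{eq:centralizers}
T^i(S_0,\QQ[x])=C(\xi)^{i+1},\qquad T^i(S_0,\QQ[y,z])=C(\eta,\zeta)^{i+1}.
\end{equation}
By \eqref{eq:xi}, the homology of $\ad\xi$ on the subalgebra generated by the $\beta_j$ and $\gamma_j$ is spanned by $\beta$. So $\ad\xi$ is exact in degrees at least three, and the first equality follows from (L2) and (L3).

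For the second, we claim that the part of $L_0$ of degree $m\geq1$ in $\xi$ is free over the exterior algebra $\Lambda(\eta,\zeta)$. For $m=1$ it has the basis $\xi,\alpha,\beta,\gamma$, and the claim is clear. For $m\geq2$ it is the part of bracket length $m$ in the free Lie superalgebra on $N=\langle\alpha,\beta,\gamma\rangle$. Over $\overline\QQ$, any non-zero linear combination of $\ad\eta$ and $\ad\zeta$ has one-dimensional, even homology on $N$. It is therefore exact in bracket length $m\geq2$. A finite graded module over an exterior algebra on which every non-zero linear form is exact is free \cite[\S3]{AAH}, which proves the claim. For a free module, the complex in (L2) is a sum of Koszul complexes, and its cohomology is the socle. This gives the second equality.

Now consider $0\to S_0\to\QQ[x]\oplus\QQ[y,z]\to\QQ\to0$. By \eqref{eq:centralizers}, the kernel of
\[
T^i(S_0,\QQ[x])\oplus T^i(S_0,\QQ[y,z])\to L_0^{i+1}
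\]
is the center of $L_0$ in degree $i+1$. This vanishes, since $L_0^{\geq2}$ is free on three generators. Hence
\[
T^i(S_0)\cong L_0^i\big/\big(C(\xi)^i+C(\eta,\zeta)^i\big)\qquad(i\geq2).
\]
In degrees $2,3,4,6,8$, the algebra $L_0$ is spanned by Lie words in $\alpha,\beta$, together with
\[
\gamma,\qquad[\gamma,\gamma],\qquad[\alpha,[\gamma,\gamma]],\qquad[\beta,[\gamma,\gamma]].
\]
The former commute with $\xi$. The latter commute with $\eta$ and $\zeta$, by \eqref{eq:table} and the identity $[\gamma,[\gamma,\gamma]]=0$.
\end{proof}

\subsection{Disconnected complexes, paths, and cycles}
\begin{proposition}\label{prop:three}
Let $i=5$, $i=7$, or $i\geq9$. Then $T^i(\cK)\neq0$ in each of the following cases:
\begin{enumerate}
\item $\cK$ is disconnected and has at least three vertices;
\item $\cK$ is a path with $n\geq4$ vertices;
\item $\cK$ is a cycle with $n\geq5$ vertices.
\end{enumerate}
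\end{proposition}
\begin{proof}
Let $S=S_\cK$, and let $\omega$ be as in Lemma \ref{lem:omega}.

(1) Write $\cK=\cK_1\sqcup\cK_2$, with a vertex $u$ in $\cK_1$ and distinct vertices $v,w$ in $\cK_2$. Suppose that $T^i(S)=0$. The sequence $0\to S\to S_{\cK_1}\oplus S_{\cK_2}\to\QQ\to0$ then shows that
\[
T^{i-1}(S,S_{\cK_1})\oplus T^{i-1}(S,S_{\cK_2})\to L^i
\]
is surjective. By (L2), the constant term of a cocycle with values in $S_{\cK_1}$ commutes with $\xi_u$, and that of a cocycle with values in $S_{\cK_2}$ commutes with $\xi_w$. So $L^i\subseteq C(\xi_u)+C(\xi_w)$. The map $S_0\to S$ sending $x,y,z$ to $x_u,x_v,x_w$ induces a map $L\to L_0$, which is surjective because $L_0$ is generated in degree one. Thus $L_0^i\subseteq C(\xi)+C(\zeta)$, contradicting the existence of $\omega$.

(2) Number the vertices consecutively $1,\ldots,n$. By (L3), setting $(\xi,\eta,\zeta)=(\xi_4,\xi_2,\xi_1)$ realizes $L_0$ as a retract of $L$. The element $[\xi_1,\omega]$ commutes with $\xi_1$ and $\xi_2$, so $[\xi_1,\omega]\otimes x_1$ is a cocycle of degree $i$. If it were a coboundary, there would be $\omega'\in L^i$ with $[\xi_1,\omega']=[\xi_1,\omega]$ and $[\xi_4,\omega']=0$. Then
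\[
\omega=\omega'+(\omega-\omega')\in C(\xi_4)+C(\xi_1).
\]
Retracting to $L_0$ gives a contradiction.

(3) Number the vertices consecutively $0,\ldots,n-1$. The ring $S$ is Gorenstein of dimension two, and is locally a complete intersection away from the origin. So $H_j(\LL_{S/\QQ})$ has finite length for $j\geq2$. The spectral sequence with terms $\Ext^s_S(H_j(\LL_{S/\QQ}),S)$ gives
\[
T^i(S)\cong\Ext^2_S(H_{i-2}(\LL_{S/\QQ}),S).
\]
By local duality, it suffices to show that $H_{i-2}(\LL_{S/\QQ})\neq0$.

Write $\theta=\xi_{n-1}$. The subalgebra $\mathfrak g$ generated by $\xi_1,\xi_2,\theta$ has as its enveloping algebra the free product $U=\Lambda(\xi_1,\xi_2)*\Lambda(\theta)$. This has a basis of words in which $\theta$ alternates with elements of $\{\xi_1,\xi_2,\xi_1\xi_2\}$. Since $i-2=3$ or $i-2\geq5$, there is a word of degree $i-2$ of the form
\[
\xi_2\,\theta\,a_1\,\theta\cdots a_k\,\theta\,\xi_1,\qquad k\geq0,\quad a_s\in\{\xi_1,\xi_1\xi_2\}.
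\]
Taking its coefficient is a linear form on $U$ which vanishes on $U\xi_2+U\theta$ and on $\xi_1U+\theta U$. It thus defines a non-zero linear form on $M=U/(U\xi_2+U\theta)$ vanishing on $\xi_1M+\theta M$.

Regard $M$ as an abelian Lie superalgebra, with the class of $1$ in degree one. By (L3), there is a surjection $L\to\mathfrak g\ltimes M$ which fixes $\xi_1,\xi_2,\theta$, sends $\xi_3$ to the class of $1$, and kills the other generators. Extend our form by zero on $\mathfrak g$ and pull it back. We obtain $\phi\in(L^{i-1})^*$ with $\phi\circ\ad\xi_v=0$ for $v\in\{n-1,0,1\}$. Moreover, $\phi$ is non-zero on the subalgebra $L'$ generated by the $\xi_v$ with $v\neq0$.

The minimal model of $\LL_{S/\QQ}$ has terms $S\otimes(L^{j+1})^*$, with differential dual to the one in (L2). Thus $x_0\otimes\phi$ is a cycle of degree $i-2$. If it were a boundary, there would be $\psi\in(L^i)^*$ with $\psi\circ\ad\xi_0=\phi$ and $\psi\circ\ad\xi_v=0$ for $v\neq0$. For $\lambda\in L'$, the Jacobi identity gives $[\xi_0,\lambda]\in\sum_{v\neq0}[\xi_v,L]$. Hence $\phi$ would vanish on $L'$, a contradiction.
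\end{proof}

\subsection{Proof of Theorem \ref{thm:ci}}\label{sec:ciproof}
Let $\KK$ be any field, let $i$ be as in the theorem, and suppose that $S$ is not a complete intersection. We must show that $T^i(S)\neq0$.

By polarization, $S$ is the quotient of a Stanley-Reisner ring $S_\cK$ by a regular sequence of linear forms, and $S_\cK$ is not a complete intersection. Let $l$ be a linear non-zero divisor in a standard graded ring $\widetilde S$. For $i\geq2$, the transitivity triangle identifies $T^i(\widetilde S/l)$ with $T^i(\widetilde S,\widetilde S/l)$, which contains $T^i(\widetilde S)/lT^i(\widetilde S)$. By Nakayama's lemma, it therefore suffices to show that $T^i(\cK)\neq0$. By Theorem \ref{thm:main} and the universal coefficient theorem, we may assume that $\KK=\QQ$.

Choose a face that is maximal among those whose link is not a complete intersection. By Corollary \ref{cor:SR}(1), we may replace $\cK$ by this link. Now all vertex links of $\cK$ are complete intersections, while $\cK$ is not. Terai and Yoshida \cite[Theorem 1]{TY} show that a connected complex of positive dimension whose vertex links are complete intersections is a complete intersection, a path, or a cycle. One or two points, paths with at most three vertices, and cycles with at most four vertices are complete intersections. So $\cK$ is one of the complexes of Proposition \ref{prop:three}, and $T^i(\cK)\neq0$.

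It remains to treat the excluded values in characteristic zero. For $i=2,3,4,6,8$ we use Proposition \ref{prop:exceptions}. (The first three of these cases also appear in \cite[\S2.6]{IMP}.) For $i=1$ we use the classical rigid singularity formed by two planes meeting in a point, so that $\cK$ consists of two disjoint edges $h,h'$. Here $I\otimes_R\KK[h]$ is a sum of two copies of the maximal homogeneous ideal of $\KK[h]$, which has grade two. Every homomorphism $I\to\KK[h]$ thus comes from a derivation, so $T^1(S,\KK[h])=0$, and likewise for $h'$. Since
\[
T^0(S,\KK[h])\oplus T^0(S,\KK[h'])\to T^0(S,\KK)
\]
is surjective, we obtain $T^1(S)=0$.\qed

\begin{thebibliography}{CKNSV24}

\bibitem[AAH00]{AAH} A.~Aramova, L.~L.~Avramov, and J.~Herzog. Resolutions of monomial ideals and cohomology over exterior algebras. \emph{Trans. Amer. Math. Soc.}, 352:579--594, 2000.

\bibitem[AB21]{AB} G.~Z.~Arone and D.~L.~B.~Brantner. The action of Young subgroups on the partition complex. \emph{Publ. Math. IH\'ES}, 133:47--156, 2021.

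\bibitem[AC04]{AC} K.~Altmann and J.~A.~Christophersen. Cotangent cohomology of Stanley-Reisner rings. \emph{Manuscripta Math.}, 115:361--378, 2004.

\bibitem[Avr98]{Av98} L.~L.~Avramov. Infinite free resolutions. In \emph{Six lectures on commutative algebra}, Progr. Math. 166, pages 1--118. Birkh\"auser, 1998.

\bibitem[Avr99]{Av99} L.~L.~Avramov. Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology. \emph{Ann. of Math.}, 150:455--487, 1999.

\bibitem[Ber14]{Be} A.~Berglund. Koszul spaces. \emph{Trans. Amer. Math. Soc.}, 366:4551--4569, 2014.

\bibitem[BI23]{BI} B.~Briggs and S.~B.~Iyengar. Rigidity properties of the cotangent complex. \emph{J. Amer. Math. Soc.}, 36:291--310, 2023.

\bibitem[BV73]{BV} J.~M.~Boardman and R.~M.~Vogt. \emph{Homotopy invariant algebraic structures on topological spaces}. Lecture Notes in Math. 347. Springer, 1973.

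\bibitem[CI16]{CI} J.~A.~Christophersen and N.~Ilten. Vanishing cotangent cohomology for Pl\"ucker algebras. \emph{Comm. Algebra}, 44, 2016.

\bibitem[CKNSV24]{CKNSV} A.~Constantinescu, P.~Klein, T.~T.~Nguyen, A.~Singh, and L.~Venturello. Simplicial complexes and matroids with vanishing $T^2$. arXiv:2406.02440, 2024.

\bibitem[Fr\"o75]{Fr} R.~Fr\"oberg. Determination of a class of Poincar\'e series. \emph{Math. Scand.}, 37:29--39, 1975.

\bibitem[Goe90]{Go} P.~G.~Goerss. On the Andr\'e-Quillen cohomology of commutative $\FF_2$-algebras. \emph{Ast\'erisque}, 186, 1990.

\bibitem[HLS24]{HLS} A.~Hancharuk, C.~Laurent-Gengoux, and T.~Strobl. Koszul-Tate resolutions and decorated trees. arXiv:2406.03955, 2024.

\bibitem[IMP26]{IMP} N.~Ilten, F.~Meazzini, and A.~Petracci. Higher cotangent cohomology for Stanley-Reisner rings. arXiv:2606.16829, 2026.

\bibitem[Nem16]{Ne} A.~Nematbakhsh. Cotangent cohomology of quadratic monomial ideals. arXiv:1609.06274, 2016.

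\bibitem[Qui67]{Q67} D.~Quillen. \emph{Homotopical algebra}. Lecture Notes in Math. 43. Springer, 1967.

\bibitem[Qui70]{Q70} D.~Quillen. On the (co-)homology of commutative rings. In \emph{Applications of categorical algebra}, Proc. Sympos. Pure Math. 17, pages 65--87. Amer. Math. Soc., 1970.

\bibitem[TY09]{TY} N.~Terai and K.~Yoshida. Locally complete intersection Stanley-Reisner ideals. \emph{Illinois J. Math.}, 53, 2009. arXiv:0901.3899.

\bibitem[Wan26]{Wa} Q.~Wang. Cotangent cohomology and higher-order obstructions of matroids. arXiv:2610.20649, 2026.

\end{thebibliography}
\end{document}
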